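\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\O{\mathcal O}
\def\eps{\varepsilon}
\def\cC{\mathcal C}
\def\cB{\mathcal B}
\def\E{\mathbf E}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Resonance widths by the maximum principle]{Resonance widths for
Helmholtz resonators by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duyckaerts, Grigis and Martinez on the
exponential rate of the widths of the ground and excited resonances of a
Helmholtz resonator with straight neck. It uses neither Carleman estimates nor
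Harnack inequalities. The maximum principle is applied directly to the
resonant state, and gives both the lower and the upper bound.
\end{abstract}

\maketitle

\section{Introduction}

We study a Helmholtz resonator, that is, a cavity which communicates with the
exterior of an obstacle through a thin neck. The neck is straight, with length
$L$ and cross section $\eps D_1$. When it is opened, a simple Dirichlet
eigenvalue of the cavity turns into a resonance $\rho(\eps)$, and the question
is to determine the size of the width $|\im\rho(\eps)|$.

The existence of such resonances goes back to Beale \cite{Be} and to Hislop and
Martinez \cite{HM}, who also bounded the width from above. Matching lower
bounds were found by Martinez and N\'ed\'elec \cite{MN1,MN2} for special
geometries. For a general geometry, Duyckaerts, Grigis and Martinez proved that
$$
\lim_{\eps\to0_+}\eps\ln|\im\rho(\eps)|=-2\alpha_0L,
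$$
where $\alpha_0^2$ is the first Dirichlet eigenvalue of $D_1$. They treated the
ground state in \cite{DGM1}, and then, in \cite{DGM2}, the excited states whose
nodal set avoids the neck. Here we give a new proof of the latter theorem,
which contains the former (see Theorem \ref{mainth}).

The proof in \cite{DGM1,DGM2} is by contradiction. If the width is too small,
an analysis of Hankel functions shows that the resonant state is too small in a
large annulus. Four kinds of Carleman estimates carry this information to the
obstacle, up to its boundary, towards the mouth of the neck, and into the neck.
There it conflicts with a lower bound on an eigenfunction of the closed domain
formed by the cavity and the neck. That bound, due to Brown, Hislop and
Martinez \cite{BHM1,BHM2}, rests on an expansion in transversal modes and a
boundary Harnack inequality. It requires the eigenfunction to have a sign in
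the neck, which is what \cite{DGM2} establishes.

Our observation is that the sign argument, when applied to the resonant state
$u$ itself and \emph{at both ends of the neck}, makes the other steps
unnecessary. Let $m$ be the integral of $|u|$ over the outer mouth. The Poisson
formula of the exterior domain gives $u=\O(m)$ at any fixed distance outside
the mouth. By the maximum principle in a thin neighbourhood of the neck, $\re u$
and $\im u$ are then nonnegative up to $\O(m)$, for a suitable choice of phase.
This has two consequences. First, no cancellation occurs in the Poisson
formula, so that the width is comparable to $m^2$. Second, $\re u$ can be
compared with an explicit harmonic function in a straight cylinder which
protrudes from both ends of the neck. This bounds $m$ from below, with no
analysis of the two junctions.

Several ingredients come from earlier work. The flux identity \eqref{flux} is
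also the starting point of \cite{MN2,DGM1}. The use of positivity to get lower
bounds in a tube is due to \cite{BHM1,BHM2}. The idea of obtaining a sign in the
cavity from Hopf's lemma, and of extending it to the neck by thinness, is that
of \cite[Section 5]{DGM2}. For weighted eigenfunctions on two half-spaces joined
by a tube, Felli and Terracini \cite{FT} use a similar sign argument and
comparison functions at the first junction. By Almgren's monotonicity method and
a blow-up analysis, they show that the renormalised eigenfunction develops a
pole at the second one (see also \cite{AFT}). Formula \eqref{pole} below
describes the same phenomenon. No estimate from these papers is used: apart from
the existence of $\rho(\eps)$, we only need classical elliptic theory and two
textbook facts on scattering by a fixed smooth obstacle.

The theorem is stated in Section \ref{S:results}. In Section \ref{S:back} we
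collect the classical tools and split the theorem into two statements on $m$.
Section \ref{S:away} describes $u$ away from the neck, and the two statements
are proved in Sections \ref{S:pos} and \ref{S:neck}. In Section \ref{S:pref} we
note that the same comparison gives a lower bound without exponential loss.

\section{Assumptions and results}\label{S:results}

The setting is that of \cite{DGM2}. We write $x=(x_1,x')\in\R\times\R^{n-1}$,
with $n\geq2$. The cavity $\cC$ and the obstacle $\cB$ are smooth bounded open
subsets of $\R^n$, the first connected and the second contractible. In
particular, the exterior $\E:=\R^n\setminus\overline\cB$ is connected. Given
$L>0$, we put $M_0:=(L,0)$ and $I:=[0,L]\times\{0\}$, and we suppose,
\be\label{hyp1}
\overline\cC\subset\cB,\qquad 0\in\partial\cC,\qquad M_0\in\partial\cB,\qquad
I\subset\overline\cB\setminus\cC;
\ee
\be\label{hyp2}
I\text{ is transversal to $\partial\cC$ at $0$ and to $\partial\cB$ at $M_0$.}
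\ee
As in \cite{DGM2}, $\eps_0>0$ is such that $0$ and $M_0$ are the only points of
$\partial\cC\cup\partial\cB$ on $[-\eps_0,L+\eps_0]\times\{0\}$. Let
$D_1\ni0$ be a smooth bounded domain of $\R^{n-1}$, with first Dirichlet
eigenvalue $\alpha_0^2$ ($\alpha_0>0$). We set,
$$
D_\eps:=\eps D_1,\qquad Z(s,t):=(s,t)\times D_\eps .
$$
For small $\eps>0$, the resonator is the open set,
$$
\Omega=\Omega(\eps):=\cC\cup Z(-\eps_0,L+\eps_0)\cup\E .
$$

We write $P_Q$ for the Dirichlet realisation of $-\Delta$ on an open set $Q$.
Let $\lambda_0$ be an eigenvalue of $P_\cC$, with real normalised eigenfunction
$u_0$, such that,
\be\label{hyp3}
\lambda_0\text{ is simple;}
\ee
\be\label{hyp4}
0\notin\overline{\{x\in\cC\,;\,u_0(x)=0\}}.
\ee
According to \cite{HM}, exactly one resonance $\rho(\eps)$ of
$P_{\Omega(\eps)}$ tends to $\lambda_0$ as $\eps\to0_+$. We shall prove,

\begin{theorem}[\cite{DGM2}]\label{mainth}
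If \eqref{hyp1}--\eqref{hyp4} hold, then
$$
\lim_{\eps\to0_+}\eps\ln|\im\rho(\eps)|=-2\alpha_0L .
$$
\end{theorem}

\section{Background}\label{S:back}

Throughout, $\eps$ is small enough, limits are taken as $\eps\to0_+$, and $C,c$
are positive constants independent of $\eps$ which may change from line to
line. We write $\rho=\rho(\eps)$ and $\lambda:=\re\rho$.

Let $u$ be a resonant state: a nonzero solution of $-\Delta u=\rho u$ in
$\Omega$, with Dirichlet boundary condition, which is outgoing (that is, square
integrable after a complex dilation at infinity). We extend it by $0$, so that
$u\in H^1_{\rm loc}(\R^n)$. By \eqref{hyp2}, $\Omega$ satisfies the exterior cone
condition, and so $u$ is continuous on $\R^n$ (apply, e.g.,
\cite[Theorem 8.27]{GiTr} to the harmonic function $e^{t\sqrt\rho}u(x)$ on
$\R\times\Omega$).

By \eqref{hyp4}, we may take $u_0>0$ in $\cC$ near $0$. We fix $R$ with
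$\overline\cB\subset\{|x|<R-1\}$, and we normalise $u$ by,
\be\label{norm}
\int_{|x|<R}|u|^2dx=2,\qquad \int_\cC u\,u_0\,dx\in(1+i)\,[0,+\infty).
\ee
This choice of phase lets $\re u$ and $\im u$ play the same role.

The outer mouth $S:=\Omega\cap\partial\cB$ lies within a distance $\O(\eps)$ of
$M_0$, and its area $|S|$ tends to $0$. We set,
$$
a:=\int_Su\,d\sigma,\qquad m:=\int_S|u|\,d\sigma .
$$
Theorem \ref{mainth} follows at once from the next two propositions.

\begin{proposition}\label{propA}
One has $c\,m^2\leq|\im\rho|\leq Cm^2$.
\end{proposition}

\begin{proposition}\label{propB}
One has $\eps\ln m\to-\alpha_0L$.
\end{proposition}

We use two classical facts on the fixed domain $\E$ (see \cite{SjZw},
\cite[Chapter 4]{DyZw} and \cite[Chapter 9]{Mc}).

\begin{itemize}
\item[(E1)] \emph{The outgoing Green function.} For complex $z$ near
$\lambda_0$, and $f\in L^2(\E)$ with bounded support, the Dirichlet problem
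$(-\Delta-z)g=f$ in $\E$ has a unique outgoing solution. It is given by the
holomorphic continuation of $(P_\E-z)^{-1}$ from $\{\im z>0\}$. The kernel
$G_z(x,y)$ of this operator is symmetric in $(x,y)$ and, by elliptic
regularity, smooth in $(z,x,y)$ for $x\neq y$ in $\overline\E$. Away from $y$,
the function $G_z(\cdot,y)$ and its $y$-derivatives are outgoing solutions of
$(\Delta+z)g=0$ that vanish on $\partial\cB$.
\item[(E2)] \emph{Rellich's uniqueness theorem.} If $g\not\equiv0$ is an
outgoing solution of $(\Delta+\lambda_0)g=0$ in $\E$, then
$\im\int_{|x|=R}\overline g\,\partial_rg\,d\sigma>0$.
\end{itemize}

Next, we introduce the $\eps$-independent sets,
$$
W:=\{x\,;\,d(x,I)<r_0\},\qquad \Gamma_\cC:=\partial W\cap\overline\cC,\qquad
\Gamma_\E:=\partial W\cap\overline\E .
$$
Here $r_0\in(0,\eps_0)$ is fixed so small that $r_0\sqrt{\lambda_0+2}\leq1$ and,
\be\label{hopf}
u_0(x)\geq c\,d(x,\partial\cC)\quad\text{on }\overline W\cap\overline\cC .
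\ee
This is possible because $\nabla u_0(0)\neq0$ by Hopf's lemma
\cite[Lemma 3.4]{GiTr}, and $\overline W\cap\overline\cC$ shrinks to $\{0\}$ as
$r_0\to0$. For small $\eps$ the neck $\Omega\setminus(\cC\cup\E)$ is contained in
$W$, and thus,
\be\label{bdry}
\partial(\Omega\cap W)\subset\partial\Omega\cup\Gamma_\cC\cup\Gamma_\E .
\ee
Our main tool is the usual maximum principle for narrow domains (see
\cite[Chapter 2]{PrWe}), in the following form.

\begin{lemma}\label{MP}
Let $U\subset W$ be open.
\begin{itemize}
\item[(i)] Let $\eta\geq0$, and let $f\in C^2(U)\cap C(\overline U)$ be real. If
$(-\Delta-\lambda)f\geq-\eta$ in $U$ and $f\geq-\eta$ on $\partial U$, then
$f\geq-2\eta$ in $U$.
\item[(ii)] If $U\subset\Omega$, then $\sup_U|u|\leq2\sup_{\partial U}|u|$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $h(x):=\cos(x_2\sqrt{\lambda_0+2})$. On $\overline W$ we have
$\frac12\leq h\leq1$ and, since $\lambda\leq\lambda_0+1$,
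$(-\Delta-\lambda)h\geq\frac12$. Let $t:=\max_{\overline U}(-f/h)$, so that
$f+th$ is nonnegative and vanishes at some point of $\overline U$. Suppose that
$t>2\eta$. Then $f+th>0$ on $\partial U$, so this point is an interior minimum.
This contradicts $(-\Delta-\lambda)(f+th)\geq-\eta+t/2>0$. Hence $t\leq2\eta$,
and (i) follows.

For (ii), we note that $|(\Delta+\lambda)u|=|\im\rho|\,|u|$ in $\Omega$, and we
apply (i) to $\re(e^{i\theta}u)$ for all real $\theta$. This gives,
$$
\sup_U|u|\leq2\max\Big(|\im\rho|\sup_U|u|,\ \sup_{\partial U}|u|\Big),
$$
and we conclude since $2|\im\rho|<1$.
\end{proof}

\section{Estimates away from the neck}\label{S:away}

Let $\nu$ be the unit normal to $\partial\cB$ pointing into $\E$, and let
$$
k(x):=\partial_{\nu_y}G_{\lambda_0}(x,y)\big|_{y=M_0}
$$
be the outgoing Poisson kernel with pole at $M_0$. It does not depend on $\eps$.

\begin{lemma}\label{ext}
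On any compact subset of $\overline\E\setminus\{M_0\}$, one has,
\be\label{pole}
u=a\,k+o(m)\quad\text{in the $C^1$ norm,}
\ee
and in particular $u=\O(m)$. Moreover, for some constant $\kappa>0$,
\be\label{width}
-2\im\rho=\kappa|a|^2+o(m^2).
\ee
\end{lemma}

\begin{proof}
Given $x\in\E$, take $\chi\in C_0^\infty(\R^n)$ equal to $1$ near $\overline\cB$
and to $0$ near $x$. The function $(1-\chi)u$ is outgoing, and its image under
$-\Delta-\rho$ is $(\Delta+\rho)(\chi u)$. By (E1) and Green's formula,
$$
u(x)=\int_\E G_\rho(x,y)\,(\Delta+\rho)(\chi u)(y)\,dy
=\int_S\partial_{\nu_y}G_\rho(x,y)\,u(y)\,d\sigma(y).
$$
Since $\rho\to\lambda_0$ and $S$ shrinks to $M_0$, the smoothness of $G$ gives
\eqref{pole}.

Next, we multiply $-\Delta u=\rho u$ by $\overline u$ and integrate over
$\Omega\cap\{|x|<R\}$. By \eqref{norm},
\be\label{flux}
-2\im\rho=\im\int_{|x|=R}\overline u\,\partial_ru\,d\sigma .
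\ee
Inserting \eqref{pole}, we get \eqref{width} with
$\kappa:=\im\int_{|x|=R}\overline k\,\partial_rk\,d\sigma$.

In view of (E2), it remains to check that $k\not\equiv0$. Let $V\subset\E$ be a
smooth bounded domain which coincides with $\E$ near $M_0$, and is so small that
$P_V>\lambda_0$. If $0\not\equiv g\in C_0^\infty(V)$ is nonnegative, then
$(P_V-\lambda_0)^{-1}g$ is positive, and Hopf's lemma applies to it at $M_0$.
Cutting it off outside a neighbourhood of $M_0$, we obtain
$\phi\in C_0^\infty(\overline\E)$, vanishing on $\partial\cB$, such that
$\partial_\nu\phi(M_0)>0$ and $f:=(-\Delta-\lambda_0)\phi$ vanishes near $M_0$.
By (E1), $\int_\E kf\,dx=\partial_\nu\phi(M_0)\neq0$.
\end{proof}

\begin{lemma}\label{cav}
One has $m\to0$, and $u\to(1+i)u_0$ in the $C^1$ norm on any compact subset of
$\overline\cC\setminus\{0\}$.
\end{lemma}

\begin{proof}
We test the equation against $\chi^2\overline u$, where
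$\chi\in C_0^\infty(\{|x|<R\})$ is real and equals $1$ for $|x|\leq R-1$. This
shows that $u$ is bounded in $H^1(\{|x|<R-1\})$. By the trace theorem,
$m\leq|S|^{1/2}\|u\|_{L^2(\partial\cB)}\to0$. Lemma \ref{ext} then shows that
$u\to0$ in $C^1$ on compact subsets of $\E$. In particular, $u$ is bounded in
$H^1(\{|x|<R\})$.

Thus every sequence $\eps\to0_+$ has a subsequence along which $u$ converges
weakly in $H^1$, and strongly in $L^2$, on $\{|x|<R\}$. The limit vanishes almost
everywhere outside $\cC$. It therefore belongs to $H^1_0(\cC)$, and it solves
$-\Delta f=\lambda_0f$ in $\cC$. By \eqref{hyp3} and \eqref{norm}, it equals
$(1+i)u_0$. Finally, outside any fixed neighbourhood of $0$, $u$ vanishes on
$\partial\cC$ for small $\eps$. Local elliptic regularity up to the boundary
then gives the convergence in $C^1$.
\end{proof}

\section{Almost positivity of the resonant state}\label{S:pos}

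\begin{lemma}\label{pos}
In $\Omega\cap W$, one has,
\be\label{eqpos}
|u|\leq C,\qquad|(\Delta+\lambda)u|\leq Cm,\qquad \re u\geq-Cm,\qquad
\im u\geq-Cm .
\ee
\end{lemma}

\begin{proof}
We examine the three parts of the boundary in \eqref{bdry}. On $\partial\Omega$,
$u=0$. On $\Gamma_\E$, $u=\O(m)$ by Lemma \ref{ext}. On $\Gamma_\cC$, Lemma
\ref{cav} and the Dirichlet condition give
$|u-(1+i)u_0|\leq o(1)\,d(x,\partial\cC)$. Hence $u$ is bounded there and, by
\eqref{hopf}, $\re u$ and $\im u$ are nonnegative there.

The first estimate now follows from Lemma \ref{MP}(ii). It implies the second,
because $|\im\rho|\leq Cm^2\leq Cm$ by \eqref{width}. The last two then follow
from Lemma \ref{MP}(i) with $\eta=Cm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
By \eqref{eqpos}, on $S$ we have,
$$
|u|\leq|\re u|+|\im u|\leq\re u+\im u+Cm .
$$
Integrating, we get $m\leq\sqrt2\,|a|+C|S|m$. As $|S|\to0$, this gives
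$m/2\leq|a|\leq m$, and the result follows from \eqref{width}.
\end{proof}

\section{Estimates along the neck}\label{S:neck}

In this section we prove Proposition \ref{propB}. We fix an arbitrary
$\delta$ with $0<\delta<\min(r_0,L/3)$, and constants may depend on it.

\subsection*{Lower bound}
The cylinder $Z:=Z(-\delta,L+\delta)$ is contained in $\Omega\cap W$. Let
$\varphi_0$ be the positive first eigenfunction of $P_{D_1}$, with
$\max\varphi_0=1$, and set,
\be\label{defw}
w(x):=\varphi_0(x'/\eps)\,
\frac{\sinh\big(\alpha_0(L+\delta-x_1)/\eps\big)}
{\sinh\big(\alpha_0(L+2\delta)/\eps\big)} .
\ee
This function is harmonic and positive in $Z$, so $(-\Delta-\lambda)w\leq0$.

The base $\{x_1=-\delta\}$ of $Z$ shrinks to a point of $\cC$ where $u_0>0$. On
this base we have $w\leq1$ and, by Lemma \ref{cav}, $\re u\geq c_0$ for some
constant $c_0>0$. On the rest of $\partial Z$ we have $w=0$ and, by
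\eqref{eqpos}, $\re u\geq-Cm$. Therefore Lemma \ref{MP}(i) applies to
$\re u-c_0w$ with $\eta=Cm$, and gives,
\be\label{comp}
c_0\,w\leq\re u+Cm\quad\text{in }Z .
\ee
We evaluate this at $p:=(L+\delta/2,0)$. Since $p$ is a fixed point of $\E$,
Lemma \ref{ext} gives $u(p)=\O(m)$. Hence,
\be\label{lower}
m\geq c\,w(p)\geq c\,e^{-\alpha_0(L+2\delta)/\eps}.
\ee

\subsection*{Upper bound}
This half could be deduced from \cite{HM}, but it also follows from Lemma
\ref{MP}. We set,
$$
U:=Z(L-2\delta,L+\delta)\cup(\E\cap W),\qquad N:=\sup_U|u| .
$$
Since $S\subset U$, we have $m\leq|S|N=o(N)$.

Fix $0<\alpha<\beta<\alpha_0$, and let $\psi:=1+\beta^2(P_{D_1}-\beta^2)^{-1}1$.
Then $-\Delta\psi=\beta^2\psi$ and $1\leq\psi\leq C$ on $\overline{D_1}$. With
$C_1$ a bound for $|u|$ in $W$, consider,
$$
b(x):=\psi(x'/\eps)\Big(C_1e^{-\alpha(x_1-\delta)/\eps}
+Ne^{-\alpha(L-\delta-x_1)/\eps}\Big)\quad\text{in }Z(\delta,L-\delta).
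$$
We have $(-\Delta-\lambda)b=\big((\beta^2-\alpha^2)\eps^{-2}-\lambda\big)b\geq0$.
Moreover, $b\geq|u|$ on the two bases of this cylinder, and $u=0$ on its lateral
boundary. Applying Lemma \ref{MP}(i) to $b-\re(e^{i\theta}u)$ for all real
$\theta$, and using \eqref{eqpos}, we get $|u|\leq b+Cm$. In particular,
\be\label{section}
|u|\leq Ce^{-\alpha(L-3\delta)/\eps}+o(N)
\ee
on the section $\{L-2\delta\}\times D_\eps$. The rest of $\partial U$ lies in
$\partial\Omega\cup\Gamma_\E$, where $|u|\leq Cm=o(N)$. So \eqref{section} holds
on the whole of $\partial U$, and Lemma \ref{MP}(ii) gives
$N\leq Ce^{-\alpha(L-3\delta)/\eps}+o(N)$. Hence,
\be\label{upper}
m\leq N\leq Ce^{-\alpha(L-3\delta)/\eps}.
\ee

By \eqref{lower} and \eqref{upper}, all the limit points of $\eps\ln m$ lie
between $-\alpha_0(L+2\delta)$ and $-\alpha(L-3\delta)$. Letting $\delta\to0$ and
$\alpha\to\alpha_0$, we obtain Proposition \ref{propB}. The proof of Theorem
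\ref{mainth} is complete.\qed

\section{A remark on the prefactor}\label{S:pref}

The loss in \eqref{lower} comes from the part of the cylinder that protrudes
from the neck. Making this part of length $\O(\eps)$, we obtain a little more
than the lower bound of Theorem \ref{mainth}.

\begin{proposition}
If \eqref{hyp1}--\eqref{hyp4} hold, then for $\eps$ small enough,
$$
|\im\rho(\eps)|\geq c\,\eps^{2n}e^{-2\alpha_0L/\eps}.
$$
\end{proposition}

\begin{proof}
Fix a ball $\{|x-y_0|<2s\}\subset\cC\cap W$ tangent to $\partial\cC$ at $0$. Let
$q$ be the radial harmonic function in the shell $\{s<|x-y_0|<2s\}$ which
vanishes on the outer sphere, and equals $\frac12\min_{|x-y_0|=s}u_0>0$ on the
inner one. By Lemmas \ref{cav}, \ref{pos} and \ref{MP}(i), we have
$\re u\geq q-Cm$ in the shell.

By \eqref{hyp2}, $\partial_{x_1}q(0)<0$. We can thus fix $A$ so large that the
base $\{-A\eps\}\times\overline{D_\eps}$ lies in the shell, with $q\geq\eps$ on
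it, and that $S\subset\{|x_1-L|\leq A\eps/2\}$. We now take $\delta=A\eps$ in
\eqref{defw}. The proof of \eqref{comp} applies with $c_0=\eps$, and gives
$\eps w\leq\re u+Cm$ in $Z(-A\eps,L+A\eps)$.

The mouth $S$ is a graph over $D_\eps$, on which
$w\geq c\,\varphi_0(x'/\eps)e^{-\alpha_0L/\eps}$. Integrating over $S$, we find
$c\,\eps^ne^{-\alpha_0L/\eps}\leq(1+C|S|)m$, and we conclude by Proposition
\ref{propA}.
\end{proof}

\end{document}
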